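\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\title{An Integral and Finite Harary-Sachs Theorem\\ for Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Clark and Cooper expressed the characteristic polynomial of a $k$-uniform hypergraph as a sum, with rational weights, over infinitely many multi-hypergraphs. We give a finite sum with explicit integer terms, which for $k=2$ is the Harary-Sachs theorem term by term. Its index set is cut out by linear inequalities, all of them sharp, and the extreme weights are determined by minors of the incidence matrix. We also give a combinatorial proof of cancellation requested by Cooper and Okur, and use it to show that every uniform hypergraph has the same non-zero spectrum as a finite digraph. For $k\ge3$ no cancellation-free formula exists unless $\mathsf{NP}=\mathsf{coNP}$.
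\end{abstract}

\section{Introduction}

Harary \cite{Har} and Sachs \cite{Sac} proved that the characteristic polynomial of a graph can be read off from its \emph{elementary} subgraphs, those in which every component is an edge or a cycle. We write $\phi_d$ for the codegree-$d$ coefficient of a characteristic polynomial.

\begin{theorem}[\cite{Har,Sac}]\label{T:HS}
For a graph $G$ we have $\phi_d(G)=\sum_H(-1)^{c(H)}2^{z(H)}$, where $H$ runs over the elementary subgraphs with $d$ vertices, $c(H)$ counts components and $z(H)$ counts cycles.
\end{theorem}

Building on \cite{Coo,Mor,Sha}, Clark and Cooper extended this to $k$-uniform hypergraphs, or \emph{$k$-graphs}. A $k$-uniform multi-hypergraph is \emph{Veblen} if all its degrees are divisible by $k$.

\begin{theorem}[\cite{CC}]\label{T:CC}
For a $k$-graph $\HH$ on $n$ vertices,
\[
\phi_d(\HH)=\sum_H(-(k-1)^n)^{c(H)}C_H\,(\#H\subseteq\HH),
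\]
where $H$ runs over the isomorphism types of Veblen hypergraphs with $d$ edges, $C_H$ is an explicit rational number, and $(\#H\subseteq\HH)$ is a normalized count of the occurrences of $H$.
\end{theorem}

As soon as $\HH$ has an edge, this sum has non-zero terms for arbitrarily large $d$, so almost all terms cancel. Even recovering Theorem \ref{T:HS} from it takes a separate argument \cite{CC2,CO}. Cooper, Guo and Okur \cite{CGO} collected the terms that use the same multiset $H$ of edges into one weight $w_n(H)$, and deduced from properties of resultants that $w_n(H)=0$ when $H$ has more than $n(k-1)^{n-1}$ edges. Cooper and Okur \cite{CO} asked for a combinatorial proof, with a view to locating the last non-zero contribution.

Our aim is a formula that is integral and finite, as Theorem \ref{T:HS} is. The precise statement is Theorem \ref{T:main}. In short,
\[
\phi_d(\HH)=\sum_{(j_\gamma)}\ \prod_\gamma(-1)^{j_\gamma}\binom{(k-1)^{n-|V(\gamma)|}\kappa_\gamma}{j_\gamma},
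\]
where $\gamma$ runs over the \emph{circuits} of $\HH$, the integer $\kappa_\gamma$ is a greatest common divisor of spanning tree counts, and the sum is over the multisets of circuits whose union is an \emph{elementary} Veblen hypergraph with $d$ edges. Being elementary is a condition on fractional matchings, and it describes exactly the convex hull of the hypergraphs of non-zero weight. In particular it locates the last non-zero contribution. We also find the weights at the vertices of this hull, up to sign, generalizing the factor $2^{z(H)}$.

We then answer the question of Cooper and Okur (Theorem \ref{T:avalanche}). The method yields a Harary-Sachs theorem in the literal sense (Theorem \ref{T:digraph}): for every $k$-graph $\HH$ there is a finite digraph $D$ such that, for all $d$,
\[
\phi_d(\HH)=\sum_L(-1)^{c(L)},
\]
where $L$ runs over the vertex-disjoint unions of directed cycles of $D$ with $d$ vertices. One might hope for still more, namely that every elementary hypergraph contributes and that all cancellation can be removed. For each $k\geq3$ the first hope is false, and so is the second unless $\mathsf{NP}=\mathsf{coNP}$.

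We now fix notation. Let $k\ge2$, $r=k-1$ and $\HH=([n],E)$. An \emph{infragraph} of $\HH$ is a multiset of its edges, viewed as a vector $H\in\Z_{\ge0}^E$ with coordinate sum $|H|$. We do not identify isomorphic infragraphs. The indicator vector of a set $S$ is $\one_S$. Attach a variable $a_e$ to each edge and put
\[
f_u=x_u^r-\sum_{e\ni u}a_e\prod_{v\in e\setminus u}x_v,\qquad
\Phi=\Phi_\HH=\res(f_1,\dots,f_n)=\sum_Hw_n(H)a^H,
\]
where $\res$ is the resultant, normalized so that $\Phi$ has constant term $1$. Setting every $a_e=t$ gives the reversed characteristic polynomial $\Phi(t)=\sum_d\phi_d(\HH)t^d$.

A \emph{rooting} $R$ assigns to each vertex $u$ a finite word $R_u$ whose letters are edges containing $u$. Let $V(R)=\{u:|R_u|>0\}$, and let $a^R$ be the product of $a_e$ over all letters. For each letter $e$ of $R_u$, the multi-digraph $D_R$ has one arc from $u$ to every other vertex of $e$. We call $R$ an \emph{Euler rooting} if $D_R$ is non-empty, is connected apart from isolated vertices, and is \emph{balanced}, meaning that in-degrees equal out-degrees. Then $u$ lies in exactly $k|R_u|$ letters, so the letters form a Veblen infragraph. Let $\tau(R)$ be the number of spanning trees of $D_R$ directed towards a given vertex of $V(R)$. Our starting point is the trace formula of \cite{CC}, with the variables $a_e$ retained:
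\begin{equation}\label{E:trace}
-\log\Phi=\sum_{R\text{ Euler}}\frac{r^{\,n-|V(R)|}\,\tau(R)}{\prod_{u\in V(R)}|R_u|}\,a^R.
\end{equation}
The derivation is unchanged. With $\hat f_u=\sum_{e\ni u}a_e\prod_{v\in e\setminus u}\partial/\partial A_{uv}$, the formula of Morozov and Shakirov \cite{Mor} reads
\[
-\log\Phi=\sum_{d\ge1}\frac{r^{n-1}}d\sum_{d_1+\dots+d_n=d}\ \prod_u\frac{\hat f_u^{d_u}}{(rd_u)!}\,\tr(A^{rd}).
\]
Expanding the powers gives one operator for each rooting $R$. It sends $\tr(A^{rd})$ to the number of Euler tours of $D_R$. This is zero unless $R$ is Euler, and then it is $rd\,\tau(R)\prod_{u\in V(R)}(rd_u-1)!$ by the BEST theorem.

Section 2 introduces circuits and factors $\Phi$ over them. Section 3 defines elementary hypergraphs and proves the main theorem. Section 4 gives the combinatorial proof of cancellation, and Section 5 produces the digraph $D$. Section 6 contains the two negative results.

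\section{The circuits of a hypergraph}

The denominators in Equation \ref{E:trace} come from rotating and repeating words. We remove both redundancies. A \emph{necklace} is a non-empty word, taken up to rotation, that is not a power of a shorter word.

\begin{definition}
A \emph{circuit} $\gamma$ of $\HH$ consists of a non-empty set $V(\gamma)\subseteq[n]$ and, for each $u\in V(\gamma)$, a necklace $\gamma_u$ of edges $e$ with $u\in e\subseteq V(\gamma)$. We require the digraph $D_\gamma$, formed as for a rooting, to be strongly connected. Let $\tau_u$ be the number of its spanning trees directed towards $u$, and let $\kappa_\gamma=\gcd_u\tau_u$. The infragraph $H_\gamma$ is obtained by taking the letters of each $\gamma_u$ exactly $\tau_u/\kappa_\gamma$ times.
\end{definition}

The same greatest common divisor counts rotor-router orbits in work of Pham \cite{Pha}. For $k=2$ the next lemma is a regrouping of the classical product formula for $\det(I-A)$ over primitive closed walks \cite{Ami}.

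\begin{lemma}\label{L:product}
Each $H_\gamma$ is Veblen, only finitely many circuits have a given $H_\gamma$, and
\[
\Phi=\prod_\gamma\left(1-a^{H_\gamma}\right)^{r^{n-|V(\gamma)|}\kappa_\gamma}.
\]
\end{lemma}

\begin{proof}
Let $R$ be an Euler rooting. For $u\in V(R)$, the word $R_u$ is the $j_u$-th power of a representative of a unique necklace $\gamma_u$. These necklaces form a circuit, since $D_R$ is strongly connected.

Conversely, fix a circuit $\gamma$ and positive exponents $j_u$. The resulting digraph is balanced exactly when $(j_u)$ lies in the left kernel of the out-degree Laplacian of $D_\gamma$. By the Matrix Tree Theorem this kernel is spanned by $(\tau_u)$. The admissible exponents are therefore $j_u=j\tau_u/\kappa_\gamma$ with $j=1,2,\dots$. Taking $j=1$ proves the first two assertions.

Each pair $(\gamma,j)$ arises from $\prod_u|\gamma_u|$ rootings. Each of them has $a^R=a^{jH_\gamma}$, $|R_u|=j_u|\gamma_u|$ and $\tau(R)=\tau_v\prod_{u\ne v}j_u$ for any $v\in V(\gamma)$. Together they contribute
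\[
r^{n-|V(\gamma)|}\,\frac{\tau_v}{j_v}\,a^{jH_\gamma}=r^{n-|V(\gamma)|}\kappa_\gamma\,\frac{a^{jH_\gamma}}j
\]
to Equation \ref{E:trace}. Sum over $j$ and $\gamma$, and exponentiate.
\end{proof}

\section{Elementary Veblen hypergraphs}

We next determine how much of the expansion of this product survives. Given capacities $y\in\R_{\ge0}^n$, a \emph{fractional matching} is a vector $z\in\R_{\ge0}^E$ with $\sum_{e\ni v}z_e\le y_v$ for all $v$. For $\omega\in\R^E$ let $\nu_\omega(y)$ be the maximum of $\omega\cdot z$ over fractional matchings.

For $S\subseteq[n]$, let $Y^S$ be the random vector whose coordinates in $S$ are independent exponential variables of mean $1$ and whose other coordinates are $0$. For a function $g$ of the capacities, put
\[
\langle g\rangle=\sum_{S\subseteq[n]}(-1)^{n-|S|}k^{|S|}\,\mathbb E\,g(Y^S).
\]
Equivalently, we integrate each coordinate against the signed measure $\eta$ given by $ke^{-y}dy$ minus the unit mass at $0$.

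\begin{definition}
A Veblen infragraph $H$ of $\HH$ is \emph{elementary} if $\omega\cdot H\le\langle\nu_\omega\rangle$ for all $\omega\in\R^E$. The set of elementary infragraphs with $d$ edges is denoted $\mathcal E_d(\HH)$.
\end{definition}

We use the theorem of Gelfand, Kapranov and Zelevinsky on principal determinants. Let $\mathcal A$ be the set of exponent vectors of degree $k$ in $s$ variables. Let $Q$ be its convex hull, with volume normalized so that $\Vol Q=k^{s-1}$.

\begin{theorem}[{\cite[Ch.~7, Thm.~1.7 and Ch.~10, Thm.~1.4]{Gel}}]\label{T:GKZ}
Let $F=\sum_{\alpha\in\mathcal A}b_\alpha x^\alpha$ have indeterminate coefficients. Let $\psi:\mathcal A\to\R$, and let $\hat\psi$ be its least concave majorant on $Q$. Suppose that the domains of linearity of $\hat\psi$ form a triangulation $\mathcal T$ whose vertices are the only points of $\mathcal A$ where $\hat\psi=\psi$. If $b_\alpha$ is given weight $\psi(\alpha)$, then $\res(x_1\partial_1F,\dots,x_s\partial_sF)$ has a unique term of largest weight, namely
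\[
\pm\prod_{\sigma\in\mathcal T}\Big(k\Vol(\sigma)\prod_{\alpha\text{ a vertex of }\sigma}b_\alpha\Big)^{\Vol(\sigma)}.
\]
\end{theorem}

In \cite{Gel} one of the forms $x_i\partial_iF$ is replaced by $F$. By Euler's relation, this accounts for the factors $k$ above.

\begin{lemma}\label{L:leading}
Let $\omega$ be generic, that is, outside a suitable finite union of hyperplanes. For every $S$ and almost every value $y$ of $Y^S$, the optimal fractional matching $z_\omega(y)$ is unique. The incidence matrix between its support and the saturated vertices of positive capacity is square and non-singular. Let $\Delta_\omega(y)$ be the absolute value of its determinant, taken to be $1$ for the empty matrix. Then $\Phi$ has a unique term of largest $\omega$-weight, namely
\[
\pm\exp\left(\tfrac1k\langle\log\Delta_\omega\rangle\right)a^{\langle z_\omega\rangle}.
\]
\end{lemma}

\begin{proof}
For a set $S$ of $s\ge1$ vertices put
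\[
F_S=\sum_{v\in S}\frac{x_v^k}k-\sum_{e\subseteq S}a_e\prod_{v\in e}x_v,\qquad \Pi_S=\res(x_v\partial_vF_S:v\in S),
\]
and let $\Pi_\emptyset=1$. The resultant is multiplicative in each argument, and an argument $x_v$ has the effect of deleting the vertex $v$. Hence $\Pi_S=\prod_{\emptyset\neq T\subseteq S}\Phi_{\HH[T]}$, the sign being fixed by $a=0$. M\"obius inversion gives
\begin{equation}\label{E:mobius}
\Phi=\prod_{S\subseteq[n]}\Pi_S^{(-1)^{n-|S|}}.
\end{equation}

Apply Theorem \ref{T:GKZ} with $\psi(k\one_v)=0$, with $\psi(\one_e)=\omega_e$ for edges $e\subseteq S$, and with $\psi=-1$ elsewhere. Writing $y\in Q$ as a convex combination of the points $\one_e$ and $k\one_v$ is the same as choosing a fractional matching. So $\hat\psi=\nu_\omega\ge0$ on $Q$, and the hypothesis holds for generic $\omega$.

A simplex $\sigma\in\mathcal T$ has vertices $\one_e$ for $e\in B$ and $k\one_v$ for $v\in S\setminus T$, where $|B|=|T|$. Inside the cone over $\sigma$, the unique optimum $z_\omega(y)$ consists of the coefficients of the $\one_e$ when $y$ is written in this basis. Its support is $B$ and its saturated vertices in $S$ form $T$. Thus $\Delta_\omega$ has a constant value $\Delta_\sigma$ there, and $k\Vol(\sigma)=k^{|S\setminus T|}\Delta_\sigma$. Specializing $F$ to $F_S$, we find that the leading term of $\Pi_S$ is
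\[
\pm\prod_\sigma\Big(\Delta_\sigma\prod_{e\in B}a_e\Big)^{\Vol(\sigma)}.
\]
The vector $Y^S$ lies in the cone over $\sigma$ with probability $\Vol(\sigma)/k^{s-1}$. Given this event, its coefficients in the above basis are independent exponential variables of mean $1/k$. So the leading term has exponent vector $k^s\,\mathbb E\,z_\omega(Y^S)$, and the logarithm of the absolute value of its coefficient is $k^{s-1}\,\mathbb E\log\Delta_\omega(Y^S)$. Leading terms are multiplicative, so Equation \ref{E:mobius} completes the proof.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{T:main}
A $k$-graph $\HH$ on $n$ vertices has finitely many elementary infragraphs, and
\[
\phi_d(\HH)=\sum_{H\in\mathcal E_d(\HH)}w_n(H),\qquad
w_n(H)=\sum_{\sum j_\gamma H_\gamma=H}\ \prod_\gamma(-1)^{j_\gamma}\binom{(k-1)^{n-|V(\gamma)|}\kappa_\gamma}{j_\gamma},
\]
where the $j_\gamma$ are non-negative integers indexed by circuits. Every defining inequality is sharp:
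\begin{equation}\label{E:sharp}
\max\{\omega\cdot H:w_n(H)\ne0\}=\langle\nu_\omega\rangle\qquad\text{for all }\omega\in\R^E.
\end{equation}
For generic $\omega$ the maximum is attained only at $H=\langle z_\omega\rangle$, where $|w_n(H)|=\exp(\frac1k\langle\log\Delta_\omega\rangle)$.
\end{theorem}

\begin{proof}
Expanding Lemma \ref{L:product} gives the formula for $w_n(H)$, and shows that it vanishes unless $H$ is Veblen. Since $\omega\cdot z_\omega=\nu_\omega$, Lemma \ref{L:leading} gives the last assertion, and Equation \ref{E:sharp} for generic $\omega$. Both sides are continuous in $\omega$, so it holds for all $\omega$. The elementary infragraphs are therefore exactly the Veblen infragraphs in the convex hull of the finite set $\{H:w_n(H)\ne0\}$. The remaining assertions follow.
\end{proof}

\begin{corollary}\label{C:codegree}
The largest number of edges in an infragraph of non-zero weight is $\langle\nu_{\one_E}\rangle$. If $J$ is a $(k-1)$-subset of an edge of $\HH$, then the largest number of edges containing $J$ in such an infragraph, or in an elementary one, is $k^{k-1}(k-1)^{n-k}$.
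\end{corollary}

\begin{proof}
The first statement is the case $\omega=\one_E$ of Equation \ref{E:sharp}. For the second, let $\omega$ indicate the edges containing $J$, and let $\Sigma$ be the sum of the $y_u$ with $J\cup\{u\}\in E$. Then $\nu_\omega=\min(\Sigma,\min_{v\in J}y_v)$. Integrating over the coordinates in $J$ gives $k^r(1-e^{-r\Sigma})/r$. Since $\int d\eta=r$ and $\int e^{-ry}d\eta=0$, we obtain $\langle\nu_\omega\rangle=k^rr^{n-r-1}$.
\end{proof}

\begin{remark}
For $k=2$ the corollary bounds all degrees by $2$. The circuits that remain are the doubled edges and the two orientations of each cycle. They have $\kappa_\gamma=1$ and must be vertex-disjoint. Thus Theorem \ref{T:main} becomes Theorem \ref{T:HS}, with nothing left to cancel.
\end{remark}

\section{The avalanche digraph of a hypergraph}

In this section we regard Equation \ref{E:trace} as the definition of the power series $\Phi$, and prove by counting that it is a polynomial. We use the dollar game of Bao, Fan, Wang and Zhu \cite{Bao}, who combined it with the Poisson formula for resultants to treat starlike hypergraphs. Here Lemma \ref{L:rotation} takes the place of the Poisson formula. Its proof adapts the burning test for sandpiles and abelian networks \cite{Dha,Bon}.

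A \emph{configuration} is a vector $\alpha\in\Z^n$ with sum $0$, where $\alpha_u$ is the number of chips at $u$. For $u\in e$, the \emph{move} $(u,e)$ sends one chip from $u$ to each other vertex of $e$. That is, it adds $\delta(u,e)=\one_e-k\one_u$. Let $\Lambda$ be the group generated by these vectors. Throughout, $\cc$ denotes a coset of $\Lambda$ in the group of configurations.

Fix a vertex $v$, the \emph{bank}. A move $(u,e)$ is \emph{legal} if $u=v$ or $\alpha_u\ge r$. A configuration is \emph{$v$-stable} if $0\le\alpha_u<r$ for all $u\ne v$. There are $r^{n-1}$ such configurations.

\begin{definition}
A \emph{$v$-avalanche} is a finite sequence of moves of the following form. It starts from a $v$-stable configuration with one move at $v$. It then repeatedly moves at the least $u\ne v$ holding at least $r$ chips, until the configuration is again $v$-stable. Its weight is the product of $a_e$ over its moves.

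The \emph{avalanche digraph} $\Gamma$ has as vertices the $nr^{n-1}$ pairs $(v,\alpha)$ with $\alpha$ $v$-stable. It has an arc from $(v,\alpha)$ to $(v,\beta)$ for every $v$-avalanche from $\alpha$ to $\beta$ that uses only edges contained in $\{1,\dots,v\}$. Let $M_\cc$ be the weighted adjacency matrix of the part of $\Gamma$ with $\alpha\in\cc$. Its entries are power series without constant term.
\end{definition}

A \emph{play} of a rooting $R$ is a sequence of legal moves in which each vertex $u$ uses an initial segment of $R_u$, in order. It is \emph{complete} if it uses all of $R$.

\begin{lemma}\label{L:abelian}
Suppose that $R$ has a complete play from $\alpha$ to $\beta$, both $v$-stable. Then exactly one complete play of $R$ from $\alpha$ is a concatenation of $v$-avalanches.
\end{lemma}

\begin{proof}
Every incomplete play can be extended. Indeed, take the first move of the given complete play that has not yet been made. Its vertex has made as many moves as it had at that point of the complete play, and has received at least as many chips. So the move is legal.

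Now follow the avalanche rule, reading the edges from $R$. A vertex $u\ne v$ that has exhausted its word holds at most $\beta_u<r$ chips, so the rule never calls on it. If the configuration is $v$-stable and the play is incomplete, then the extension found above is a move at $v$. The rule thus runs until the play is complete, and it leaves no choices.
\end{proof}

Let $R$ be an Euler rooting. The vectors $\ell_u=-\sum_{e\text{ in }R_u}\delta(u,e)$ are the rows of the Laplacian of $D_R$. They sum to zero and lie in $\Lambda$. Let $N_\cc(R)$ be the number of configurations $\xi\in\cc$ with $0\le\xi_u<r$ for all $u\notin V(R)$, counted modulo the $\ell_u$. By the Matrix Tree Theorem,
\begin{equation}\label{E:cosets}
\sum_\cc N_\cc(R)=r^{n-|V(R)|}\tau(R).
\end{equation}

\begin{lemma}\label{L:rotation}
Let $R$ be an Euler rooting, let $v\in V(R)$ be the bank, and put $W=V(R)\setminus\{v\}$. For $\theta\in\prod_{u\in W}\Z/|R_u|\Z$, let $R^\theta$ be obtained by rotating each $R_u$ to the left by $\theta_u$ places. Then $N_\cc(R)$ is the number of pairs $(\theta,\alpha)$ such that $\alpha\in\cc$ is $v$-stable and $R^\theta$ has a complete play from $\alpha$.
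\end{lemma}

\begin{proof}
Fix the chips outside $V(R)$, which never move. A configuration is then determined by its coordinates in $W$, and we restrict all vectors to $W$. Extend $R_u$ periodically to $(e_{u,j})_{j\in\Z}$, with first letter $e_{u,1}$. Define $g_u:\Z\to\Z^W$ by $g_u(0)=0$ and $g_u(j)-g_u(j-1)=\one_{e_{u,j}\setminus u}$. For $z\in\Z^W$ put
\[
G(z)=\sum_{u\in W}g_u(\lfloor z_u/r\rfloor),\qquad\Psi(z)=z-G(z).
\]
The map $G$ is monotone in the coordinatewise order. Let $q_u=r|R_u|$, and let $b=-\ell_v\ge0$ record the chips sent by the bank. Then
\begin{equation}\label{E:period}
\Psi(z+q_u\one_u)=\Psi(z)+\ell_u,\qquad\Psi(z+q)=\Psi(z)+b.
\end{equation}

We first show that for every $\xi\in\Z^W$ the set $K_\xi=\{y\in\Z^W:\Psi(y)\ge\xi\}$ has a least element, at which $\Psi=\xi$. We have $\Psi(y)=y(I-P)+O(1)$, where $P$ is the restriction to $W$ of the transition matrix of the random walk on $D_R$. By strong connectivity, $(I-P)^{-1}$ exists and is non-negative. Hence $K_\xi$ is non-empty and bounded below. By monotonicity it is closed under coordinatewise minimum, so it has a least element $z$. Also by monotonicity, the vector $\xi+G(z)\le z$ lies in $K_\xi$. It therefore equals $z$.

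Write $z=r\theta+\alpha$ with $0\le\alpha_u<r$, and call $z$ \emph{good} if $R^\theta$ has a complete play from $\alpha$. We claim that $z$ is good exactly when it is the least element of $K=K_{\Psi(z)}$. We may let the bank make all its moves first. After each $u\in W$ has made $m_u$ moves, the configuration is
\[
z'-r(\theta+m),\qquad\text{where } z'=\Psi(z)+b+G(r(\theta+m)).
\]

Suppose that $z$ is not good, and take a maximal play. Every $u\in W$ then holds between $0$ and $r-1$ chips; if its word is exhausted, this is because $D_R$ is balanced. Hence $G(z')=G(r(\theta+m))$, so $\Psi(z')=\Psi(z)+b$ and $z'-q\in K$. Some $u$ has $m_u<|R_u|$, and then $z'_u-q_u<z_u$. Thus $z$ is not least.

Suppose that $z$ is good, and let $y\in K$ satisfy $y+q\ge z$. The inequality $r(\theta+m)\le y+q$ holds when $m=0$. Whenever it holds,
\[
z'\le\Psi(y+q)+G(y+q)=y+q.
\]
A legal move at $u$ requires $r(\theta_u+m_u+1)\le z'_u$, so it preserves the inequality. At the end of a complete play $z'=z+q$, and hence $z\le y$. For an arbitrary $y\in K$, the vectors $y+jq$ with $j\geq0$ lie in $K$ and eventually exceed $z$. Descending induction on $j$ gives $z\le y$, which proves the claim.

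It follows that $\Psi$ maps the good vectors bijectively onto $\Z^W$. By Equation \ref{E:period}, it induces a bijection between good vectors modulo the $q_u\one_u$ and configurations modulo the $\ell_u$. Finally, $\Psi(z)-\alpha=\sum_u(r\theta_u\one_u-g_u(\theta_u))$ is an integer combination of moves. So the bijection preserves the coset $\cc$.
\end{proof}

\begin{theorem}\label{T:avalanche}
Let $\Phi_\cc=\det(I-M_\cc)$. Then $\Phi=\prod_\cc\Phi_\cc$, and each $\Phi_\cc$ is a polynomial with integer coefficients that does not depend on the ordering of the vertices. Moreover, $w_n(H)=0$ if some vertex has degree greater than $k(k-1)^{n-1}$ in $H$. In particular, $w_n(H)=0$ if $|H|>n(k-1)^{n-1}$.
\end{theorem}

\begin{proof}
A closed walk of length $m\ge1$ at $(v,\alpha)$ determines a balanced rooting $R$ with $|R_v|=m$. It is connected, because a vertex other than $v$ must receive a chip before its first move. By Lemma \ref{L:abelian}, these walks correspond bijectively to the Euler rootings with $\max V(R)=v$ and $|R_v|=m$ that have a complete play from $\alpha$. Averaging over rotations and applying Lemma \ref{L:rotation}, we get
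\begin{equation}\label{E:refined}
-\log\Phi_\cc=\sum_{m\ge1}\frac{\tr(M_\cc^m)}m=\sum_{R\text{ Euler}}\frac{N_\cc(R)}{\prod_{u\in V(R)}|R_u|}\,a^R.
\end{equation}
(The first equality is classical; see \cite{Zei} for a combinatorial treatment.) The right side does not involve the ordering. Summing over $\cc$ and using Equations \ref{E:trace} and \ref{E:cosets} gives $\Phi=\prod_\cc\Phi_\cc$.

Each term of $\Phi_\cc$, or of $\Phi$, now comes from a family of vertex-disjoint cycles of $\Gamma$. Vertex $n$ moves once along each arc with bank $n$, and never along other arcs. So it moves at most $r^{n-1}$ times in the whole family. Since the moves are balanced, its degree in the corresponding infragraph is at most $kr^{n-1}$. Any vertex can be placed last, so this bound holds at every vertex for every monomial with non-zero coefficient.
\end{proof}

\section{The non-zero spectrum of a hypergraph}

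The digraph $\Gamma$ may have infinitely many arcs. We replace it by a finite one using the following theorem of Kim, Ormes and Roush, in which $\mu$ is the M\"obius function.

\begin{theorem}[\cite{KOR}]\label{T:KOR}
Let $P(s)=\prod_i(1-\lambda_is)$ have integer coefficients, where the $\lambda_i$ are non-zero, $\lambda_1>0$, and $\lambda_1>|\lambda_i|$ for $i>1$. Suppose that $\sum_{m\mid j}\mu(j/m)\sum_i\lambda_i^m\ge0$ for all $j\ge1$. Then $P(s)=\det(I-sA)$ for some non-negative integer matrix $A$.
\end{theorem}

This does not apply to $\Phi$ itself, since the spectral radius of a connected hypergraph is often a multiple root (see \cite{Zhe}). The factors $\Phi_\cc$ separate its copies.

\begin{theorem}\label{T:digraph}
For every $k$-graph $\HH$ there is a finite digraph $D$, without loops or parallel arcs, with the same non-zero eigenvalues as $\HH$, counted with algebraic multiplicity. Consequently $\phi_d(\HH)=\sum_L(-1)^{c(L)}$ for all $d$, where $L$ runs over the vertex-disjoint unions of directed cycles of $D$ with $d$ vertices.
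\end{theorem}

\begin{proof}
Set every $a_e=t$. By Lemma \ref{L:product}, $\Phi$ is a product of powers of the polynomials of the components of $\HH$. Taking disjoint unions of digraphs, we may assume that $\HH$ is connected and has an edge. We need two facts about an arbitrary bank $v$ and configurations that are non-negative away from $v$.

(a) \emph{Such a configuration can be made $v$-stable by legal moves away from $v$.} Let each $u\ne v$ always use a fixed edge containing a vertex closer to $v$. Suppose that the process never stops, and consider a vertex closest to $v$ among those that move infinitely often. It sends infinitely many chips to a vertex that moves finitely often or not at all. This is impossible, because the supply of chips is finite.

(b) \emph{For every $N$ there is a sequence of moves, legal from every such configuration, that uses every edge and adds at least $N$ chips to every $u\ne v$.} Take the vertices in order of distance from $v$. Let those at distance $j$ use each of their edges $N_j$ times, where $N_0\gg N_1\gg\cdots\gg N$.

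By the Perron-Frobenius theorem for connected hypergraphs \cite{Coo}, there are $\rho>0$ and a positive vector $x$ with $\sum_{e\ni u}x^{\delta(u,e)}=\rho$ for all $u$. Whenever $u$ moves, let it choose $e$ with probability $x^{\delta(u,e)}/\rho$. An avalanche from $\alpha$ to $\beta$ with $m$ moves then has probability $\rho^{-m}x^{\beta-\alpha}$. Only finitely many configurations occur during avalanches, so by (a) the length of a random avalanche has an exponential tail. Thus $M_\cc(t)$ is analytic on a neighborhood of the disc $|t|\le1/\rho$, and $M_\cc(1/\rho)$ is diagonally similar to a substochastic matrix.

Let $v<n$. By (b), (a) and Lemma \ref{L:abelian}, from any $v$-stable configuration some sequence of $v$-avalanches uses an edge not contained in $\{1,\dots,v\}$. So a deficient row is reachable from every row, and the block with bank $v$ has spectral radius less than $1$.

The block with bank $n$ is stochastic. It is non-empty, since adding the moves of (b) to any element of $\cc$ and then applying (a) gives an $n$-stable element. It has exactly one closed communicating class. To see this, let $\alpha,\beta\in\cc$ be $n$-stable. Since $\alpha-\beta\in\Lambda$, there are two sequences of moves that take $\alpha$ and $\beta$ to the same configuration. Both become legal if preceded by (b) with $N$ large. By (a) and Lemma \ref{L:abelian}, some vertex of $\Gamma$ is then reachable from both $(n,\alpha)$ and $(n,\beta)$.

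Let $B(t)$ be the submatrix on this closed class. On $|t|\le1/\rho$ the functions $\Phi_\cc(t)$ and $\det(I-B(t))$ have the same zeros, with multiplicity. None lies in the interior, since $|B(t)|\le\rho|t|B(1/\rho)$ entrywise. The zero at $1/\rho$ is simple, because the Perron root of $B(t)$ is simple and has positive derivative there. Let $p$ be the greatest common divisor of the numbers of moves in the closed walks of the class. If $t$ is a zero with $|t|=1/\rho$, then $B(t)$ is diagonally similar to $B(1/\rho)$ by Wielandt's theorem. Comparing the traces of their powers gives $(\rho t)^p=1$.

Next, $p$ divides the number of letters of every Euler rooting $R$. Indeed, start in the closed class, apply (b), either make all the moves of $R$ or omit them, apply (a), and return to the start. This gives two closed walks whose numbers of moves differ by the number of letters of $R$. By Equation \ref{E:refined}, $\Phi_\cc(t)=P(t^p)$ for an integer polynomial $P$. We have shown that $\rho^p$ is a simple reciprocal root of $P$ and exceeds the others in modulus.

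Grouping closed walks by their primitive period gives $P(s)=\prod_{j\ge1}(1-s^j)^{o_j}$. Here $o_j$ counts, up to rotation, the primitive closed walks with $pj$ moves in the part of $\Gamma$ belonging to $\cc$. The M\"obius sum in Theorem \ref{T:KOR} is therefore $jo_j\ge0$. That theorem provides a finite multi-digraph realizing $P(s)$. Replacing each arc by a path of length $p$ realizes $\Phi_\cc(t)$.

Let $D$ be the line digraph of the disjoint union of these digraphs over all $\cc$. Passing to the line digraph preserves the non-zero spectrum and removes parallel arcs, so $\det(I-tA_D)=\Phi(t)$. There are no loops, since $\phi_1(\HH)=0$ by Equation \ref{E:trace}. Expanding the determinant gives the last assertion.
\end{proof}

\section{The remaining cancellation}

For graphs, every elementary subgraph has non-zero weight, and the sign of that weight is easy to compute. We show that neither feature persists when $k\ge3$. The first result means that no system of linear inequalities singles out the Veblen infragraphs of non-zero weight.

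\begin{theorem}\label{T:holes}
For every $k\ge3$, some $k$-graph has an elementary infragraph of weight zero.
\end{theorem}

\begin{proof}
Let $\HH$ be a hypertree and put $X_e=a_e^k$. Removing pendant edges one at a time shows that all multiplicities in a Veblen infragraph are divisible by $k$. So $\Phi$ is a polynomial in the $X_e$. For a subtree $T$ with at least one edge, let $I_T=\sum_M(-1)^{|M|}X^M$, summed over the matchings of $T$. Wan, Wang and Hu \cite{Wan} proved that the non-zero eigenvalues of a hypertree with complex edge weights and $k\geq 3$ are the non-zero roots of the weighted matching polynomials of its subtrees. For the eigenvalue $1$, this says that $\Phi$ and $\prod_TI_T$ have the same zeros. Each $I_T$ is irreducible as a polynomial in the $X_e$: it is multilinear, so a factorization would split the edges into two classes and produce a term $X_eX_{e'}$ with $e\cap e'\ne\emptyset$. Hence $\Phi=\prod_TI_T^{m_T}$ with all $m_T\ge1$.

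Take a loose path with edges $e_1,\dots,e_{29}$. Attach a pendant edge at a vertex of degree one in each of its $15$ odd-numbered edges, and label these pendant edges by the pairs in $[6]$. Let $O$ be the matching of odd-numbered edges. For $i\in[6]$, let $M_i$ consist of the even-numbered edges and the five pendant edges whose label contains $i$. The vectors $b_i=\one_{M_i}-\one_O$ are linearly independent, and $\frac12\sum_ib_i$ is integral.

Give weight $15$ to $e_1$, weight $10$ to $e_{29}$, weight $20$ to the other path edges, and weight $1$ to the pendant edges. In the subtree $T_i=O\cup M_i$, the matchings $O$ and $M_i$ have weight $285$ and all others have less. Perturb these weights slightly to a vector $\omega$ that is generic subject to $\omega\cdot b_i=0$ for all $i$.

Let $M\ne M'$ be matchings of maximum weight in any subtree. By genericity, $\one_M-\one_{M'}=\sum_i\beta_ib_i$ for some real $\beta_i$. We claim that the $\beta_i$ are integers. The matchings differ on the path, since each contains all the pendant edges available to it. So we may assume $\sum_i\beta_i=1$. Then $M'=O$, and $\beta_i+\beta_j\in\{0,1\}$ for all $i\ne j$. If the $\beta_i$ are not all integers, they all lie in $\frac12+\Z$. The two smallest then have non-negative sum and the other four are at least $\frac12$, contradicting $\sum_i\beta_i=1$.

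The exponents in the $\omega$-leading form of $\Phi$ therefore lie in one coset of $\sum_i\Z b_i$. Choose a matching of maximum weight for each factor of $\Phi$, counted with multiplicity, taking $O$ for the factors $I_{T_i}$. Let $q$ be the sum of their indicator vectors. The integer point $q'=q+\frac12\sum_ib_i$ lies in the Newton polytope of the leading form but not in that coset. So $kq'$ is an elementary infragraph of weight zero.
\end{proof}

A \emph{cancellation-free formula} writes each $w_n(H)$ as a sum of non-zero terms that all have the same sign. We ask only that the terms be indexed by strings of length polynomial in $|H|+n$, and that one can recognize an index and compute the sign of its term in polynomial time. Theorem \ref{T:HS} is such a formula for $k=2$.

\begin{theorem}\label{T:hard}
Fix $k\ge3$. Deciding whether $w_n(H)>0$ is $\mathsf{NP}$-hard, even when $n$ and the multiplicities are written in unary. There is no cancellation-free formula unless $\mathsf{NP}=\mathsf{coNP}$.
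\end{theorem}

\begin{proof}
We reduce from the $\mathsf{NP}$-complete problem of choosing $x_1,x_2,\dots\in\{0,1\}$ so that each of a given list of triples has sum $1$ \cite{Sch}. Introduce further $0/1$ variables $\bar x_i$, $t$ and $t'$, and consider the congruences
\[
x_i+\bar x_i\equiv t+t'\ \text{ for each $i$},\qquad x_h+x_i+x_j\equiv t+2t'\ \text{ for each triple}\pmod k.
\]
Since $k\ge3$, the solutions with $t=t'$ are the all-zero and all-one vectors. Those with $(t,t')=(1,0)$ correspond to solutions of the original problem, and those with $(t,t')=(0,1)$ are their complements.

Repeat each congruence $k$ times, and write the system as $\sum_jb_{ij}y_j\equiv0$ with $0\le b_{ij}<k$. Then $l_j=\sum_ib_{ij}$ is a positive multiple of $k$. Create a vertex for each congruence. For each variable $y_j$ create $l_j$ edges, indexed by $\Z/l_j\Z$. Each contains one congruence vertex, and vertex $i$ lies in $b_{ij}$ of them. Divide $\Z/l_j\Z$ into intervals of length $k$. For each interval add $k-2$ new vertices lying in exactly its edges. For each interval shifted by one, add one new vertex in the same way. The result is a $k$-uniform Veblen hypergraph $H$.

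The new vertices have degree $k$, so a Veblen sub-multiset of $H$ contains all or none of the edges of each variable. Such sub-multisets thus correspond to solutions of the congruences. Every non-zero solution has $t=1$ or $t'=1$. Hence $H$ never splits into three non-empty Veblen parts, and it splits into two exactly when the original problem is solvable. In that case both parts are connected.

By Equation \ref{E:trace}, $-\log\Phi=r^n\sum_YC_Ya^Y$, where $Y$ runs over connected Veblen infragraphs and $C_Y=\sum_R\tau(R)/\prod_u(r|R_u|)$ is summed over the Euler rootings of $Y$. Therefore
\[
w_n(H)=-r^nC_H+\tfrac12r^{2n}\sum_{Y+Z=H}C_YC_Z.
\]
Every such $Y$ has an Euler rooting. Indeed, sharing each edge equally among its vertices gives each vertex $u$ the integer amount $\deg_Y(u)/k$, and integrality of flows yields an integral assignment with the same totals. With $m=|H|$, it follows that $(km)^{-m}\le C_Y\le(km)^m$ for all connected Veblen $Y\le H$. Choose $n$ of polynomial size with $2^n>(km)^{3m}$. Then $w_n(H)>0$ if the problem is solvable, and $w_n(H)<0$ otherwise. In a cancellation-free formula, a single negative term would certify unsolvability, giving $\mathsf{NP}=\mathsf{coNP}$.
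\end{proof}

\begin{remark}
We have not characterized the elementary infragraphs of weight zero. Also, the proof of Theorem \ref{T:digraph} gives no bound on the size of $D$. We do not know whether a finite digraph with arcs labeled by the variables $a_e$ can always realize the multivariate polynomial $\Phi$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ami} S. A. Amitsur, On the characteristic polynomial of a sum of matrices, \emph{Linear Multilinear Algebra} 8 (1980).
\bibitem{Bao} Y.-H. Bao, Y.-Z. Fan, Y. Wang and M. Zhu, A combinatorial method for computing characteristic polynomials of starlike hypergraphs, \emph{J. Algebraic Combin.} 51 (2020); arXiv:1806.06199.
\bibitem{Bon} B. Bond and L. Levine, Abelian networks III: the critical group, \emph{J. Algebraic Combin.} 43 (2016).
\bibitem{CC} G. J. Clark and J. N. Cooper, A Harary-Sachs theorem for hypergraphs, \emph{J. Combin. Theory Ser. B} 149 (2021); arXiv:1812.00468.
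\bibitem{CC2} G. J. Clark and J. N. Cooper, Applications of the Harary-Sachs theorem for hypergraphs, arXiv:2107.10781.
\bibitem{Coo} J. Cooper and A. Dutle, Spectra of uniform hypergraphs, \emph{Linear Algebra Appl.} 436 (2012).
\bibitem{CGO} J. Cooper, K. Guo and U. Okur, Characteristic polynomials and hypergraph generating functions via heaps of pieces, arXiv:2411.03567.
\bibitem{CO} J. Cooper and U. Okur, Partitions of an Eulerian digraph into circuits, arXiv:2502.00867.
\bibitem{Dha} D. Dhar, Self-organized critical state of sandpile automaton models, \emph{Phys. Rev. Lett.} 64 (1990).
\bibitem{Gel} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.
\bibitem{Har} F. Harary, The determinant of the adjacency matrix of a graph, \emph{SIAM Rev.} 4 (1962).
\bibitem{KOR} K. H. Kim, N. S. Ormes and F. W. Roush, The spectra of nonnegative integer matrices via formal power series, \emph{J. Amer. Math. Soc.} 13 (2000).
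\bibitem{Mor} A. Morozov and Sh. Shakirov, Analogue of the identity Log Det = Trace Log for resultants, \emph{J. Geom. Phys.} 61 (2011).
\bibitem{Pha} T. V. Pham, Orbits of rotor-router operation and stationary distribution of random walks on directed graphs, \emph{Adv. in Appl. Math.} 70 (2015).
\bibitem{Sac} H. Sachs, Beziehungen zwischen den in einem Graphen enthaltenen Kreisen und seinem charakteristischen Polynom, \emph{Publ. Math. Debrecen} 11 (1964).
\bibitem{Sch} T. J. Schaefer, The complexity of satisfiability problems, \emph{Proc. 10th ACM Symposium on Theory of Computing}, 1978.
\bibitem{Sha} J.-Y. Shao, L. Qi and S. Hu, Some new trace formulas of tensors with applications in spectral hypergraph theory, \emph{Linear Multilinear Algebra} 63 (2015).
\bibitem{Wan} J.-C. Wan, Y. Wang and F.-T. Hu, Spectra of weighted uniform hypertrees, \emph{Electron. J. Combin.} 29 (2022); arXiv:2203.15339.
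\bibitem{Zei} D. Zeilberger, A combinatorial approach to matrix algebra, \emph{Discrete Math.} 56 (1985).
\bibitem{Zhe} Y.-N. Zheng, On two conjectures in spectral hypergraph theory, arXiv:2601.04514.
\end{thebibliography}

\end{document}
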